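\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Ham}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Killing Fields and Instantons]{Killing Fields and Instantons on the Manifolds of Bryant and Salamon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clarke's theorem on $G_2$-instantons over the spinor bundle of $S^3$. The connection forms are dual to Killing fields, up to a scalar factor, and their curvature is a sum of two terms, each of which lies in the holonomy algebra by symmetry. The same argument gives the Hermitian Yang-Mills limit on $S^3\times S^3$ and the $Spin(7)$-instantons over the negative spinor bundle of $S^4$.
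\end{abstract}

\maketitle

\section{Introduction}

On a manifold of holonomy $G_2$ or $Spin(7)$, an instanton is a connection whose curvature takes values in the holonomy algebra $\g\subseteq\Lambda^2$. Clarke \cite{C} constructed explicit $SU(2)$-instantons on two of the complete manifolds of Bryant and Salamon \cite{BS}, namely the spinor bundle $X$ of $S^3$ and the negative spinor bundle $Y$ of $S^4$. Closely related solutions had appeared in the physics literature \cite{KY,M}. Clarke's $G_2$-instantons were recovered in the classifications of invariant instantons by Lotay and Oliveira \cite{LO} and by Stein and Turner \cite{ST}, and the $Spin(7)$ case was taken further by Clarke and Oliveira \cite{CO}.

All of these works proceed in three steps. The curvature of an ansatz is expanded using the structure equations, the result is compared with the defining $3$- or $4$-form, and the ensuing non-linear ordinary differential equation is solved. Here we prove Clarke's results without these steps.

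The fibres of $X$ and $Y$ are copies of $\Ham$. Let $a$ be the fibre coordinate, $\alpha$ its covariant differential, and
\[
r=|a|^2,\qquad A_1=\Im(a\bar\alpha).
\]
Precise definitions are in Section \ref{sec:BS}. The main theorem of \cite{C} is the following.

\begin{thm}[Clarke]\label{thm:G2}
Give the spinor bundle $X$ of the round $S^3$ of curvature $\kappa$ its Bryant-Salamon $G_2$-structure. Let $C>-3$ and
\[
f(r)=\frac{2}{3(r+1)+C(r+1)^{1/3}}.
\]
Then $d+f(r)A_1$ is a smooth $G_2$-instanton on $X\times\Comp^2$. It has holonomy $SU(2)$, so is not flat, and it is invariant under the group $SU(2)^3$ of isometries of $X$.
\end{thm}

The idea is as follows. Let $\sigma(r)|\alpha|^2$ be the vertical part of the metric. Then $f=\sigma/y$ for a primitive $y$ of $\sigma$, and one line of quaternion algebra shows that $A=fA_1$ has curvature
\begin{equation}\label{eqn:intro}
F_A=\frac1y\,d(\sigma A_1)-rf^2\,\alpha\wedge\bar\alpha .
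\end{equation}
Left multiplication by unit quaternions preserves the $G_2$-structure. Viewed as a group of rotations of one tangent space, it is generated by the components of $\alpha\wedge\bar\alpha$, so the second term lies in $\g$. Viewed as a group of isometries of $X$, it is generated by the Killing fields dual to the components of $\sigma A_1$, so the first term lies in $\g$. The details are given in Sections \ref{sec:gauge}--\ref{sec:G2}.

This reasoning does not depend on the formula for $\sigma$. It therefore applies to the asymptotic cone $d\rho^2+\rho^2g_N$ of $X$, whose link $N$ is the nearly K\"ahler $S^3\times S^3$.

\begin{thm}[Clarke]\label{thm:asymp}
There is a non-flat Hermitian Yang-Mills connection $\widetilde A$ on $N\times\Comp^2$ whose pull-back to the cone is the asymptotic limit of every connection $A$ of Theorem \ref{thm:G2}. More precisely, $|\nabla^k(A-\widetilde A)|=O(\rho^{-3-k})$ in the cone metric for all $k\geq0$.
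\end{thm}

This is proved in Section \ref{sec:asymp}. The rate $-3$ is also found in \cite{ST}.

Nor does the reasoning depend on the dimension of the base. Let $\mathcal{E}_Y\to Y$ be the pull-back of the principal $SU(2)$-bundle of negative spinors on $S^4$, let $\phi$ be its Levi-Civita connection form, and put $A_2=\Im(\bar a\alpha)$.

\begin{thm}[Clarke]\label{thm:Spin7}
Give $Y$ its Bryant-Salamon $Spin(7)$-structure. Let $D\in\R$ and
\[
f(r)=\frac{1}{r(1+D(1+r)^{3/5})}+\frac{D(2r+5)}{5r(1+r)^{2/5}(1+D(1+r)^{3/5})}.
\]
Then $\phi+fA_2$ is a $Spin(7)$-instanton on $\mathcal{E}_Y$ wherever $f$ is defined, and it is flat only for $D=0$. If $D>0$ or $D<-1$, it is defined on all of $\{r>0\}$, and is isomorphic there to a smooth instanton on the trivial bundle over $Y$.
\end{thm}

This is proved in Section \ref{sec:Spin7}. The statement in \cite{C} is for $D>-1$ and needs two qualifications, which are included above: the connection is flat when $D=0$, and $f$ has a pole at a positive value of $r$ when $-1<D<0$. The smooth instantons on the trivial bundle are those of \cite{CO}.

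The two ingredients of our proof are known. Lemma \ref{lem:Killing} is standard. It rests on the endomorphism $\nabla K$ studied by Kostant \cite{K}, and is the special holonomy version of Papapetrou's observation \cite{P} that a Killing field of a Ricci-flat metric is a Maxwell potential. The abelian instantons that it produces on $X$ were found in \cite{LO} by solving an ODE. The splitting (\ref{eqn:intro}) into a linear term and an automatically self-dual quadratic term is familiar on flat space from the basic instanton \cite{BPST} and from the ansatz of Ivanova and Popov, as presented by Lotay and Madsen \cite[\S 3]{LM}. Our contribution is to combine the two, which to our knowledge has not been done before. We do not reprove the classification results of \cite{CO,LO,ST}.

\section{Gauge theory on $G_2$ and $Spin(7)$ manifolds}\label{sec:gauge}

Let $\Theta$ be the $3$-form of a $G_2$-structure or the $4$-form of a $Spin(7)$-structure, with metric $g$ and Levi-Civita connection $\nabla$. The structure is \emph{torsion-free} if $\nabla\Theta=0$. An endomorphism $S$ of a tangent space acts on $\Theta$ by
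\[
(S\cdot\Theta)(v_1,\dots,v_k)=\sum_i\Theta(v_1,\dots,Sv_i,\dots,v_k),
\]
and the Lie algebras of the pointwise stabilisers of $\Theta$ form the bundle
\[
\g=\{\,g(S\,\cdot\,,\cdot)\ :\ S\text{ skew-symmetric},\ S\cdot\Theta=0\,\}\subseteq\Lambda^2 .
\]

\begin{defn}
A connection is an \emph{instanton} if the $2$-form components of its curvature are sections of $\g$.
\end{defn}

This is the usual notion. The bundle $\g$ is the summand $\Lambda^2_{14}$, respectively $\Lambda^2_{21}$, of $\Lambda^2$ (see \cite{B}). The condition therefore reads $F_A\wedge*\Theta=0$ for $G_2$ and, with the signs of \cite{BS}, $*(\Theta\wedge F_A)=F_A$ for $Spin(7)$.

\begin{lemma}\label{lem:Killing}
If $\Theta$ is torsion-free and $K$ is a Killing field preserving $\Theta$, then $dK^\flat$ is a section of $\g$.
\end{lemma}

\begin{proof}
The endomorphism $Sv=\nabla_vK$ is skew-symmetric, $dK^\flat=2g(S\,\cdot\,,\cdot)$, and $0=\mathcal{L}_K\Theta=\nabla_K\Theta+S\cdot\Theta=S\cdot\Theta$.
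\end{proof}

\section{The manifolds of Bryant and Salamon}\label{sec:BS}

We identify $SU(2)$ with the unit quaternions and $\mathfrak{su}(2)$ with $\Im\Ham$. Both act by left multiplication on $\Ham$, which is $\Comp^2$ with scalars acting on the right.

Let $\mathcal{F}$ be the spin frame bundle of the round $S^3$ or $S^4$, with structure group $H=SU(2)$ or $SU(2)\times SU(2)$. Let $\omega$ be its canonical $1$-form, with values in $\Im\Ham$ or $\Ham$ respectively. Let $\phi$ be the $\Im\Ham$-valued part of the Levi-Civita connection form that belongs to the last factor of $H$. This factor acts on $\Ham$ by right multiplication, and the quotient
\[
Z=(\mathcal{F}\times\Ham)/H
\]
is $X$ in the first case and $Y$ in the second. Let $a:\mathcal{F}\times\Ham\to\Ham$ be the projection and set
\[
\alpha=da-a\phi,\qquad B=\tfrac12\,\bar\alpha\wedge\alpha,\qquad r=a\bar a,\qquad A_1=\Im(a\bar\alpha).
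\]
At any point of $\mathcal{F}\times\Ham$, the real components $\omega^i,\alpha^j$ give a coframe at the image point in $Z$. An element of $H$ multiplies $a$ and $\alpha$ on the right by the same unit quaternion. Hence $r$ and the $\Im\Ham$-valued forms $A_1$ and $\alpha\wedge\bar\alpha$ descend to $Z$.

From $a\bar\alpha=a\,d\bar a+a\phi\bar a$ we read off that
\begin{equation}\label{eqn:split}
a\bar\alpha=\tfrac12dr+A_1,\qquad \alpha\bar a=\tfrac12dr-A_1,
\end{equation}
and that on $\{r>0\}$, with $u=a/|a|$,
\begin{equation}\label{eqn:eta}
A_1=r\eta,\qquad\text{where}\quad \eta=u\,d\bar u+u\phi\bar u .
\end{equation}

For positive functions $\sigma(r)$ and $\tau(r)$, the forms
\begin{align}
\gamma&=\tau^{3/2}\omega^{123}-\sigma\tau^{1/2}\Re(\omega\wedge B),\label{eqn:gamma}\\
\Psi&=\sigma^2\alpha^{0123}-\tfrac12\sigma\tau\Re(B\wedge\bar\omega\wedge\omega)+\tau^2\omega^{0123}\nonumber
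\end{align}
define a $G_2$-structure on $X$ and a $Spin(7)$-structure on $Y$. We write $\Theta$ for either form. In both cases the metric is
\[
g=\sigma|\alpha|^2+\tau|\omega|^2 .
\]
The structures named in the theorems are the torsion-free ones found in \cite{BS}:
\begin{align*}
\sigma&=4(1+r)^{-1/3},&\tau&=3\kappa(1+r)^{2/3}&&\text{on }X,\\
\sigma&=4(1+r)^{-2/5},&\tau&=5\kappa(1+r)^{3/5}&&\text{on }Y,
\end{align*}
where $\kappa>0$ is the curvature constant of the base.

For a unit quaternion $q$, the substitution
\begin{equation}\label{eqn:sym}
(\omega,\alpha)\longmapsto(\omega,q\alpha)
\end{equation}
fixes $B$, $\alpha^{0123}$ and $|\alpha|^2$. It therefore fixes $\Theta$ and $g$. We use this symmetry twice.

\begin{lemma}\label{lem:two}
Let $\sigma(r)$ and $\tau(r)$ be any positive functions for which $\Theta$ is torsion-free, on $Z$ or on $\{r>0\}$. Then the components of $\alpha\wedge\bar\alpha$ and of $d(\sigma A_1)$ are sections of $\g$.
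\end{lemma}

\begin{proof}
Fix $\xi\in\Im\Ham$. The Euclidean inner product of $\Ham$ satisfies $\langle\xi x,z\rangle=\Re(\xi x\bar z)=-\langle\xi,\Im(x\bar z)\rangle$.

On a single tangent space, the rotations (\ref{eqn:sym}) with $q=e^{t\xi}$ fix $\Theta$. Their generator $S$ is given by $\omega(Sv)=0$ and $\alpha(Sv)=\xi\alpha(v)$. Thus $\g$ contains the $2$-form
\[
g(Sv,w)=\sigma\langle\xi\alpha(v),\alpha(w)\rangle=-\tfrac12\sigma\,\langle\xi,(\alpha\wedge\bar\alpha)(v,w)\rangle .
\]

Next, the map $(p,a)\mapsto(p,qa)$ of $\mathcal{F}\times\Ham$ commutes with $H$, fixes $r$, and pulls $(\omega,\alpha)$ back to $(\omega,q\alpha)$. So it descends to an isometry $L_q$ that preserves $\Theta$. The Killing field $K$ generating $L_{e^{t\xi}}$ has $\omega(K)=0$ and $\alpha(K)=\xi a$, whence
\[
K^\flat=\sigma\langle\xi a,\alpha\rangle=-\langle\xi,\sigma A_1\rangle .
\]
By Lemma \ref{lem:Killing}, $\langle\xi,d(\sigma A_1)\rangle$ is a section of $\g$.
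\end{proof}

\section{$G_2$-Instantons on the spinor bundle of $S^3$}\label{sec:G2}

All three theorems come from the following proposition.

\begin{prop}\label{prop:main}
In the setting of Lemma \ref{lem:two}, let $y(r)$ be a function with $y'=c\sigma$ for a constant $c$. On the set where $y\neq0$, put $f=y'/y$ and $A=fA_1$.
\begin{enumerate}
\item The connection $d+A$ is an instanton.
\item At any point where $rf\notin\{0,1\}$, the values of $F_A$ span $\mathfrak{su}(2)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (\ref{eqn:split}),
\[
r\,\alpha\wedge\bar\alpha=\alpha\bar a\wedge a\bar\alpha=(\tfrac12dr-A_1)\wedge(\tfrac12dr+A_1)=dr\wedge A_1-A_1\wedge A_1 .
\]
Since $A=(c/y)\,\sigma A_1$, it follows that
\begin{align*}
F_A=dA+A\wedge A&=\frac cy\,d(\sigma A_1)-f^2\,dr\wedge A_1+f^2A_1\wedge A_1\\
&=\frac cy\,d(\sigma A_1)-rf^2\,\alpha\wedge\bar\alpha .
\end{align*}
Both terms have components in $\g$, by Lemma \ref{lem:two}.

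(2) Restrict to the sphere $r=\text{const}$ through the given point, within its fibre. By (\ref{eqn:eta}) we have $A=h\eta$ there, where $h=rf$ is constant and $\eta=u\,d\bar u$ is a Maurer-Cartan form. As $d\eta=-\eta\wedge\eta$, the curvature restricts to $h(h-1)\,\eta\wedge\eta$. The values of $\eta\wedge\eta$ are the commutators in $\mathfrak{su}(2)$, and these span it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G2}]
Take $y=3(1+r)^{2/3}+C$, which is positive on $X$ because $C>-3$. Then $y'=2(1+r)^{-1/3}=\sigma/2$, and $y'/y$ is the function $f$ of the theorem. So $A=fA_1$ is a smooth instanton on $X$. For small $r>0$ we have $0<rf<1$, so the curvature spans $\mathfrak{su}(2)$ there and the holonomy is $SU(2)$.

The first two factors of $SU(2)^3$ act on $\mathcal{F}$ as the lifts of the rotations of $S^3$. They preserve $\omega$, $\phi$ and $a$, and hence $\gamma$ and $A$. The third factor acts by the maps $L_q$, and $L_q^*A=qA\bar q$. This says that $d+A$ is preserved by the lift $(x,v)\mapsto(L_qx,qv)$ to $X\times\Ham$.
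\end{proof}

\section{Asymptotic behaviour of the $G_2$-instantons}\label{sec:asymp}

We first describe the cone. The dilation $\delta_t:a\mapsto ta$ fixes $\omega$ and multiplies $r$ and $B$ by $t^2$. Hence the torsion-free form $t^{-2}\delta_t^*\gamma$ is given by (\ref{eqn:gamma}) with
\[
\sigma=4(t^{-2}+r)^{-1/3},\qquad\tau=3\kappa(t^{-2}+r)^{2/3}.
\]
As $t\to\infty$ it converges, smoothly on compact subsets of $\{r>0\}$, to the form $\gamma_{con}$ with $\sigma=4r^{-1/3}$ and $\tau=3\kappa r^{2/3}$. Thus $\gamma_{con}$ is also torsion-free.

Let $N=\{r=1\}\cong\mathcal{F}\cong S^3\times S^3$. We identify $\{r>0\}$ with $\R^+\times N$ by means of $\rho=3r^{1/3}$ and the projection $a\mapsto u$. By (\ref{eqn:eta}), the form $\eta$ is pulled back from $N$. By (\ref{eqn:split}), $|\alpha|^2=dr^2/(4r)+r|\eta|^2$, so the metric of $\gamma_{con}$ is the cone
\[
g_{con}=d\rho^2+\rho^2g_N,\qquad g_N=\tfrac49|\eta|^2+\tfrac{\kappa}{3}|\omega|^2 .
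\]
(The radial coordinate in \cite{C} is $3(1+r)^{1/3}=\rho+O(\rho^{-2})$. The difference affects neither $N$ nor the rate of decay below.)

The form $\gamma_{con}$ is homogeneous of degree $3$ in $\rho$. As on any $G_2$ cone, the nearly K\"ahler structure of the link is defined by
\[
\gamma_{con}=\rho^2d\rho\wedge\varpi+\rho^3\Omega_1,\qquad *\gamma_{con}=-\rho^3d\rho\wedge\Omega_2+\tfrac12\rho^4\varpi^2,
\]
where $\varpi$ is the Hermitian form and $\Omega=\Omega_1+i\Omega_2$ has type $(3,0)$.

\begin{defn}
A connection over $N$ with curvature $F$ is \emph{Hermitian Yang-Mills} if $F\wedge\varpi^2=0$ and $F\wedge\Omega=0$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Apply Proposition \ref{prop:main} to $\gamma_{con}$ with $y=r^{2/3}$, for which $y'=\sigma/6$ and $ry'/y=2/3$. It shows that
\[
\widetilde A=\tfrac23\,\eta
\]
is a non-flat instanton on the cone. This connection is pulled back from $N$, so the following well-known argument applies. Let $\beta$ be a component of its curvature. Separating the terms of $\beta\wedge*\gamma_{con}=0$ with and without $d\rho$ gives $\beta\wedge\Omega_2=0$ and $\beta\wedge\varpi^2=0$. The first equation says that $\beta\wedge\Omega=\beta\wedge\bar\Omega$. The two sides have types $(3,2)$ and $(2,3)$, so both vanish. Hence $\widetilde A$ is Hermitian Yang-Mills.

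Now let $A=fA_1$ be as in Theorem \ref{thm:G2}, so that $A-\widetilde A=(rf-\frac23)\eta$. In terms of $s=3/\rho=r^{-1/3}$,
\[
rf=\frac{2}{3(1+s^3)+Cs^2(1+s^3)^{1/3}} .
\]
Thus $rf-\frac23$ is $s^2$ times a function of $s$ that is smooth near $0$. By homogeneity $|\nabla^k\eta|=O(\rho^{-1-k})$, and the estimate follows.
\end{proof}

\section{$Spin(7)$-Instantons on the negative spinor bundle of $S^4$}\label{sec:Spin7}

Proposition \ref{prop:main} gives instantons on the trivial bundle over $Y$. It remains to transfer them to $\mathcal{E}_Y=(\mathcal{F}\times\Ham)/(SU(2)\times\{1\})$.

\begin{proof}[Proof of Theorem \ref{thm:Spin7}]
Take $y=1+D(1+r)^{3/5}$, so that $y'=\frac{3D}{20}\sigma$. By Proposition \ref{prop:main}, $A=(y'/y)A_1$ is an instanton on the trivial bundle over $\{y\neq0\}$. This set is all of $Y$ when $D\geq0$ or $D<-1$. If $D=0$ then $A=0$. If $D\neq0$ then $ry'/y$ is not constant on any interval, so $A$ is not flat, by part (2) of the proposition.

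Over $\{r>0\}$ the map $u=a/|a|:\mathcal{E}_Y\to SU(2)$ is equivariant, and so trivialises $\mathcal{E}_Y$. From the definitions and (\ref{eqn:eta}),
\[
A_2=\Im(\bar a\alpha)=r(\bar u\,du-\phi)=-\bar uA_1u .
\]
The connection form on $\mathcal{E}_Y$ that corresponds to $A$ in this trivialisation is therefore
\[
\bar u\,du+\bar uAu=\phi+\Big(\frac1r-\frac{y'}{y}\Big)A_2=\phi+\frac{y-ry'}{ry}\,A_2 .
\]
Since
\[
y-ry'=1+\frac{D(2r+5)}{5(1+r)^{2/5}},
\]
the coefficient of $A_2$ is the function $f$ of the theorem.
\end{proof}

\end{document}
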